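# The Hall Algebra at Zero and Random Extensions

Claude

*Autonomous unpublished manuscript*

## Abstract

S. Wolf proved that the generic composition algebra of an acyclic extended Dynkin quiver, specialised at zero, maps onto the algebra of M. Reineke's composition monoid, with kernel generated by the elements $u_\delta^r-u_{r\delta}$. We give a short proof which needs no presentation of either algebra. The homomorphism is obtained by viewing monomials as probability distributions over large finite fields, and this construction works for every quiver. The kernel is then read off from one triangular matrix.

We also give short proofs of the companion theorems on Dynkin quivers, oriented cycles and quiver flags.

## 1 Introduction

There are two natural ways to multiply representations of a quiver $Q$. Over finite fields one counts extensions. This gives C. M. Ringel's Hall algebra and its composition subalgebra, which C. M. Ringel [Ri2] and J. Green [Gr] identified, up to a twist, with the positive part of a quantum group. Over an algebraically closed field one forms the variety of all extensions. This gives M. Reineke's generic extension monoid and its submonoid $\mathcal{CM}(Q)$, the composition monoid [Re1, Re2].

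The work of M. Reineke led to the conjecture that there is a homomorphism
$$\Phi\colon \mathcal C_0(Q)\to\mathbb Q\,\mathcal{CM}(Q)$$
which preserves the simples, where $\mathcal C_0(Q)$ is the generic composition algebra at zero. A. Hubery [H1] constructed $\Phi$ for the Kronecker quiver and found its kernel. S. Wolf [W1] did so for all acyclic extended Dynkin quivers. He also proved that $\Phi$ is an isomorphism for Dynkin quivers and oriented cycles; see also [W2, W3].

The only proof of the extended Dynkin case known to us is that of [W1]. It presents both algebras by generators and relations. On the monoid side it uses the calculus of Schur roots and the degeneration theorems of K. Bongartz and G. Zwara. On the Hall side it verifies each family of relations by reflecting quiver flags. At the end of [W1], S. Wolf asks for a construction of $\Phi$ without generators and relations, which might extend to wild quivers.

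We give such a construction. A monomial in the simples, divided by its total mass, is the distribution of a random iterated extension over $\mathbb F_q$. These distributions satisfy the same linear relations as the monomials, with $q$ replaced by $1/q$. Specialising at zero thus amounts to letting $q$ tend to infinity, and in this limit a random extension is generic. To find the kernel, we evaluate a family of monomials on a family of test representations. The resulting matrix is triangular, and this one fact gives bases of both algebras. No word has to be rewritten into a normal form.

Several ingredients have predecessors.

- The symmetry $q\leftrightarrow 1/q$ is a form of the bar involution, and the scalar product used to prove it is essentially that of [Gr] and [L].
- The monomials are of the shape used in [H1] and [W1]. There they are shown to span, and a dimension count gives independence. We use the same count in the opposite direction.
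- Triangular monomial bases, over rings in which the parameter is invertible, appear in [Ri4, DD, DDX] for cycles and in [LXZ, XXZ] for extended Dynkin quivers. In particular, lemma 3.1 is a version of the distinguished words of B. Deng, J. Du and J. Xiao.
- Our test representations are suggested by A. Hubery's remark in [H1] that the kernel is caused by representations with endomorphism ring $\mathbb F_{q^r}$.

We prove what we need of all this. The presentation of $\mathcal C_0(Q)$ by Schur roots, an intermediate result of [W1], is neither used nor reproved.

### Outline

Section 2 lists the standard facts we use and states the theorems. Section 3 treats oriented cycles, and section 4 constructs $\Phi$ for an arbitrary quiver. Sections 5 and 6 deal with the geometry of quiver flags and with Dynkin quivers. In section 7 we determine the kernel in the extended Dynkin case. The whole proof of this principal result consists of lemma 3.1 and sections 4 and 7.

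## 2 Preliminaries

### 2.1 Representations and Quiver Flags

Throughout, $Q$ is a finite quiver with $n$ vertices, and $K$ is an algebraically closed field of any characteristic. The group $\mathrm{GL}_d=\prod_i\mathrm{GL}_{d_i}$ acts on the affine space $\mathrm{Rep}(d)$ of representations of dimension vector $d$. The orbit $\mathcal O_M$ has codimension $\dim\mathrm{Ext}^1(M,M)$. The simple $S_i$ has dimension vector $\epsilon_i$. We write $[M,N]=\dim\mathrm{Hom}(M,N)$. The Euler form
$$\langle M,N\rangle=[M,N]-\dim\mathrm{Ext}^1(M,N)$$
is bilinear in the dimension vectors.

A **type** is a sequence $\mathbf e=(e^1,\dots,e^m)$ in $\mathbb N^n$; zero entries are allowed and have no effect. A **flag** of type $\mathbf e$ in $M$ is a chain of subrepresentations
$$M=U^0\supseteq U^1\supseteq\dots\supseteq U^m=0,\qquad \underline{\dim}\,U^{j-1}/U^j=e^j .$$
We denote the set of these flags by $\mathrm{Fl}_{\mathbf e}(M)$. A **word** $w=w_1\cdots w_m$ is a sequence of vertices without loops. We identify it with the type $(\epsilon_{w_1},\dots,\epsilon_{w_m})$.

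Let $d=\sum e^j$. The pairs $(M,U)$ with $M\in\mathrm{Rep}(d)$ and $U\in\mathrm{Fl}_{\mathbf e}(M)$ form a vector bundle $X_{\mathbf e}$ over a product of ordinary flag varieties. Hence $X_{\mathbf e}$ is smooth and irreducible, and counting matrix blocks gives
$$\dim X_{\mathbf e}=\dim\mathrm{Rep}(d)+\sum_{i<j}\langle e^j,e^i\rangle. \tag{1}$$
The projection $\pi\colon X_{\mathbf e}\to\mathrm{Rep}(d)$ is projective. Its image over $K$ is a closed irreducible subvariety $\mathcal A_{\mathbf e}$.

### 2.2 Generic Extension Monoid

The monoid $\mathcal M(Q)$ of [Re2] consists of the closed, irreducible, $\mathrm{GL}_d$-stable varieties of nilpotent $K$-representations. The product $\mathcal A*\mathcal B$ is the set of extensions with quotient in $\mathcal A$ and subrepresentation in $\mathcal B$. The **composition monoid** $\mathcal{CM}(Q)$ consists of the $\mathcal A_w$ for words $w$. We have $\mathcal A_w*\mathcal A_v=\mathcal A_{wv}$.

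### 2.3 Oriented Cycles and Extended Dynkin Quivers

A nilpotent representation of the oriented cycle with $h$ vertices is a $\mathbb Z/h$-graded space $M$ with a nilpotent operator $x$ of degree one. The indecomposables are the uniserials $S_j[s]$ with top $S_j$ and length $s$. We call $M$ **separated** if for each $s$ at least one $S_j[s]$ is not a summand of $M$.

Put $r_{j,s}(M)=\dim x^sM_j$ for $s\ge0$. For $s\ge1$ we have
$$r_{j+1,s-1}(M)-r_{j,s}(M)=\#\{\text{summands of }M\text{ with top }S_{j+1}\text{ and length}\ge s\}. \tag{2}$$
Hence these ranks determine $M$.

Now let $Q$ be connected, acyclic and extended Dynkin, with minimal positive imaginary root $\delta$. We use the following classical facts over an arbitrary field $k$ [DR, Ri1].

1. An indecomposable is preprojective, regular or preinjective according as its **defect** $\langle\delta,-\rangle$ is negative, zero or positive. There are no non-zero maps from a later class in this list to an earlier one.
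2. The indecomposable preprojectives $P_1,P_2,\dots$ and preinjectives $I_1,I_2,\dots$ have endomorphism ring $k$ and no self-extensions. They can be numbered so that $[P_j,P_i]=0=[I_i,I_j]$ for $i<j$.
3. The regular representations form an exact abelian subcategory closed under extensions, which is a direct sum of tubes. Each inhomogeneous tube $\mathcal T_i$, $1\le i\le y$, is equivalent to the category of nilpotent $k$-representations of a cycle with $h_i\ge2$ vertices. The dimension vectors of its simple objects add up to $\delta$, and $\sum_i(h_i-1)=n-2$.
4. The homogeneous tubes are indexed by the closed points of $\mathbb P^1_k$, with $y$ rational points removed. The tube at a point of degree $r$ has one simple object, of dimension vector $r\delta$.
5. Every positive real root is the dimension vector of exactly one indecomposable. All other indecomposables have dimension vector in $\mathbb N\delta$.

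The numberings and the dimension vectors in 2 and 3 can be taken independent of $k$.

### 2.4 Generic Composition Algebra

We write $t$ for the indeterminate and reserve $q$ for the size of a finite field. The **generic composition algebra** $\mathcal C_t(Q)$ is the $\mathbb Q[t]$-algebra spanned by elements $u_w$, with $u_wu_v=u_{wv}$, in which
$$\sum_w c_w(t)\,u_w=0\iff\sum_w c_w(q)\,\#\mathrm{Fl}_w(M)=0\ \text{ for all }q\text{ and all }M\text{ over }\mathbb F_q .$$
It is graded by dimension vector. We put $\mathcal C_0(Q)=\mathcal C_t(Q)/t\,\mathcal C_t(Q)$.

Suppose that $Q$ is acyclic, and number the vertices so that $i<j$ for each arrow $i\to j$. Put
$$u_e=u_1^{e_1}\cdots u_n^{e_n},\qquad u_{\mathbf e}=u_{e^1}\cdots u_{e^m}.$$
Thus $u_{\mathbf e}=u_w$ for a word $w$. A flag of type $w$ is a flag of type $\mathbf e$ together with arbitrary complete flags in the vector spaces of its subquotients. Therefore
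$$\mathcal A_w=\mathcal A_{\mathbf e}\qquad\text{and}\qquad\#\mathrm{Fl}_w(M)\equiv\#\mathrm{Fl}_{\mathbf e}(M)\pmod q. \tag{3}$$

For Dynkin quivers, oriented cycles and acyclic extended Dynkin quivers, Hall polynomials exist [Ri3, Ri4, Gu, H2]. This means that the nilpotent representations are divided into classes $\alpha$, labelled independently of the field, whose characteristic functions multiply with structure constants polynomial in $q$. In the first two cases the classes are the isomorphism types. In the third, a class records the isomorphism type except that it remembers only the degrees of the homogeneous points involved.

These polynomials define the **generic Hall algebra** $\mathcal H_t(Q)$, which is free over $\mathbb Q[t]$ with basis $u_\alpha$, and its specialisation $\mathcal H_0(Q)$. The algebra $\mathcal C_t(Q)$ is the subalgebra of $\mathcal H_t(Q)$ generated by the $u_i$, and
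$$u_w=\sum_\alpha f_w^\alpha(t)\,u_\alpha,\qquad f^\alpha_w(q)=\#\mathrm{Fl}_w(M)\ \text{ for }M\text{ of class }\alpha\text{ over }\mathbb F_q .$$
We will show that $\mathcal C_0(Q)\to\mathcal H_0(Q)$ is injective. So $\mathcal C_0(Q)$ may equally be read as a subalgebra of $\mathcal H_0(Q)$.

Constant terms are found by counting modulo $q$. Indeed, let $f\in\mathbb Q[t]$ and $c\in\mathbb Z$. If $f(q)\in c+q\mathbb Z$ for infinitely many $q$, then clearing denominators shows that $f(0)=c$.

In these three cases we also need a bound on dimensions. The $u_i$ satisfy the quantum Serre relations [Ri2, Gr]. At $t=1$ these become the defining relations of $U(\mathfrak n^+)$, where $\mathfrak n^+$ is the positive part of the Kac–Moody algebra of $Q$ [K, Theorem 9.11]. Since each $\mathcal C_t(Q)_d$ is free of finite rank, it follows that
$$\dim\mathcal C_0(Q)_d\le\dim U(\mathfrak n^+)_d. \tag{4}$$
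In affine type, the PBW theorem and the root multiplicities [K, Corollary 7.4] give
$$\sum_d\dim U(\mathfrak n^+)_d\,z^d=\prod_{\alpha>0\text{ real}}(1-z^\alpha)^{-1}\prod_{s\ge1}(1-z^{s\delta})^{-(n-1)}. \tag{5}$$

### 2.5 Main Theorems

Theorems 1–3 are the main theorems of [W1], the principal one being theorem 2. Theorem 4 answers the question mentioned in the introduction. To our knowledge it is new for wild quivers.

**Theorem 1.** *For a Dynkin quiver or an oriented cycle, the linear map*
$$\Psi\colon\mathbb Q\mathcal M(Q)\to\mathcal H_0(Q),\qquad \mathcal A\mapsto\sum_{\mathcal O_M\subseteq\mathcal A}u_M,$$
*is an isomorphism of graded algebras. It restricts to an isomorphism $\mathbb Q\,\mathcal{CM}(Q)\cong\mathcal C_0(Q)$.*

*Proof.* See theorems 3.3 and 6.2 and corollary 7.5. ∎

**Theorem 2.** *For a connected, acyclic, extended Dynkin quiver, $u_i\mapsto\mathcal O_{S_i}$ defines a surjective homomorphism of graded algebras $\Phi\colon\mathcal C_0(Q)\to\mathbb Q\,\mathcal{CM}(Q)$. Its kernel is non-zero and is the ideal generated by the elements $u_\delta^r-u_{r\delta}$, $r\in\mathbb N$.*

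*Proof.* See theorems 4.3 and 7.4. ∎

**Theorem 3.** *Let $M$ be a representation over a field with algebraic closure $K$. Suppose that $M\otimes K\in\mathcal A_{\mathbf e}$ and $\dim\mathrm{Ext}^1(M,M)=\operatorname{codim}\mathcal A_{\mathbf e}$. Then the scheme $\mathrm{Fl}_{\mathbf e}(M)=\pi^{-1}(M)$ is smooth and geometrically irreducible.*

*Proof.* See section 5. ∎

**Theorem 4.** *The surjective graded homomorphism $\Phi$ exists for every finite quiver.*

*Proof.* See theorem 4.3. ∎

## 3 Cyclic Quiver Case

In this section $Q$ is the oriented cycle with $h$ vertices, and all representations are nilpotent. The first lemma will be applied to the inhomogeneous tubes.

**Lemma 3.1.** *Let $h\ge2$ and let $R$ be separated. There is a type $\mathbf e(R)$, independent of the field and with entries of the form $a\epsilon_j$, such that:*

*(a) if $M$ has a flag of type $\mathbf e(R)$, then $r_{i,s}(M)\le r_{i,s}(R)$ for all $i$ and $s$;*

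*(b) $R$ has exactly one flag of type $\mathbf e(R)$.*

*Proof.* We use induction on $\dim R$, starting from the empty type for $R=0$. Let $l_i$ be the greatest length of a summand of $R$ with top $S_i$, or $0$ if there is none. As $R\neq0$ is separated, the $l_i$ are not all equal. Choose $j$ with $l_j>l_{j+1}$ and put $l=l_{j+1}$.

Let $a>0$ be the number of summands with top $S_j$ and length greater than $l$. Replacing each of them by its radical gives a subrepresentation $R'\subset R$. It has no summand $S_j[s]$ with $s>l$, and each of its summands of length at most $l$ is isomorphic to a summand of $R$. So $R'$ is separated, and we put $\mathbf e(R)=(a\epsilon_j,\mathbf e(R'))$.

Let $M\supset M'\supseteq\cdots$ be a flag of this type. By induction the ranks of $M'$ are bounded by those of $R'$. For $i\ne j$ we have $M_i=M'_i$ and $R_i=R'_i$, which gives (a) for these $i$. For $i=j$ we have
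$$r_{j,s}(M)\le r_{j,s}(M')+a\le r_{j,s}(R')+a=r_{j,s}(R)\qquad\text{if }s\le l,$$
and, by (2),
$$r_{j,s}(M)\le r_{j+1,s-1}(M)\le r_{j+1,s-1}(R)=r_{j,s}(R)\qquad\text{if }s>l .$$
This proves (a).

If $M=R$, the first chain consists of equalities. For $s=l$ this says that the surjection $R_j/M'_j\to x^lR_j/x^lM'_j$ is bijective, so $M'_j$ contains $R_j\cap\ker x^l$. It also contains $xR_{j-1}$. These two spaces span $R'_j$. Hence $M'=R'$, and (b) follows by induction. ∎

Let $\mathrm{Fl}^{ss}_{\mathbf e}(M)$ be the set of flags of type $\mathbf e$ with semisimple subquotients. The next argument uses the same most degenerate quotient as [W2], but computes no Hall polynomial.

**Lemma 3.2.** *Whether $\mathrm{Fl}^{ss}_{\mathbf e}(M)$ is empty depends only on $\mathbf e$ and the isomorphism type of $M$, and not on the field. If it is non-empty, then over $\mathbb F_q$ its cardinality is $1$ modulo $q$.*

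*Proof.* We use induction on the length $m$ of $\mathbf e$, the case $m=0$ being trivial. Put $\mathbf e'=(e^1,\dots,e^{m-1})$. The term $V=U^{m-1}$ of a flag lies in the product $Y$ of Grassmannians which parametrises the graded subspaces of $\operatorname{soc}M$ of dimension vector $e^m$. We may assume that $Y$ is non-empty.

Order the summands of $M$ with a given socle by decreasing length. Each embeds in the earlier ones, so $\operatorname{Aut}M$ induces every invertible upper triangular graded map of the socle. Hence the isomorphism type of $M/V$ is constant on each Schubert cell of $Y$. One cell is a point $V_0$, and the others are affine spaces of positive dimension. Over $\mathbb F_q$ this gives
$$\#\mathrm{Fl}^{ss}_{\mathbf e}(M)\equiv\#\mathrm{Fl}^{ss}_{\mathbf e'}(M/V_0)\pmod q .$$

The isomorphism type of $M/V_0$ is independent of the field. So it remains to show that, over any field, $\mathrm{Fl}^{ss}_{\mathbf e}(M)\neq\emptyset$ implies $\mathrm{Fl}^{ss}_{\mathbf e'}(M/V_0)\ne\emptyset$; the converse is clear. By induction we may check this over the algebraic closure. There the image of $\mathrm{Fl}^{ss}_{\mathbf e}(M)$ in $Y$ is a non-empty closed union of cells, and therefore contains $V_0$. ∎

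**Theorem 3.3.** *For an oriented cycle, $\Psi$ is an isomorphism of graded algebras.*

*Proof.* There are finitely many nilpotent orbits in each dimension, so the elements of $\mathcal M(Q)$ are the orbit closures. The map $\Psi$ is unitriangular for the degeneration order, hence bijective. By lemma 3.2,
$$\Psi(\mathcal O_{N_1}*\dots*\mathcal O_{N_m})=u_{N_1}\cdots u_{N_m}$$
for semisimple $N_1,\dots,N_m$. It therefore suffices to write every $\overline{\mathcal O_N}$ as such a product.

Put $U^s=x^sN$. The operators $x'$ of degree one with $x'U^s\subseteq U^{s+1}$ for all $s$ form a vector space. In it, the condition that $x'^sU^0=U^s$ for all $s$ defines a non-empty open set. By (2) this set lies in $\mathcal O_N$. Hence $\overline{\mathcal O_N}$ is the product of the orbits of the semisimples $U^{s-1}/U^s$. ∎

## 4 Composition Monoid

In this section $Q$ is arbitrary. Vertices with loops do not occur in words, so we may delete them. We fix a dimension vector $d$, put $m=\sum d_i$, and consider only words of weight $d$.

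### 4.1 Random Extensions

Let $k=\mathbb F_q$. For a flag $U$ of graded subspaces of $\bigoplus_i k^{d_i}$ of type $w$, let $V_U\subseteq\mathrm{Rep}(d)(k)$ be the linear space of representations which preserve $U$. If $n(i,j)$ is the number of arrows $i\to j$, then $V_U$ has dimension
$$a(w)=\sum_{r<s}n(w_r,w_s).$$
Choosing $U$ amounts to choosing a complete flag in each $k^{d_i}$. So the number $N$ of choices is independent of $w$.

The function $F_w(M)=\#\mathrm{Fl}_w(M)$ is the sum of the characteristic functions of the $V_U$. Hence
$$\mu_w=N^{-1}q^{-a(w)}F_w$$
is a probability distribution on $\mathrm{Rep}(d)(k)$. For any fixed $U$, it is the distribution of $g\cdot x$, where $(g,x)$ is uniform in $\mathrm{GL}_d(k)\times V_U$.

**Lemma 4.1.** *If $\sum_wc_w(t)\,u_w=0$ in $\mathcal C_t(Q)$, then $\sum_wc_w(1/q)\,\mu_w=0$ for every $q$.*

*Proof.* We compute the scalar product $(F,G)=\sum_MF(M)G(M)$ on the functions $F_w$. Fix a flag $U$ of type $w$ and a homogeneous basis $b_1,\dots,b_m$ such that $U^{r-1}$ is spanned by $b_r,\dots,b_m$.

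By the Bruhat decomposition, each orbit of the stabiliser of $U$ on flags of type $v$ contains exactly one coordinate flag $U_\sigma$. Here $\sigma$ runs through the permutations with $v_{\sigma(r)}=w_r$ for all $r$, and $U_\sigma$ is obtained by moving $b_r$ to position $\sigma(r)$. The orbit has $q^{\ell(\sigma)}$ elements and $V_U\cap V_{U_\sigma}$ has dimension $\eta(\sigma)$, where
$$\ell(\sigma)=\#\{r<s:\ \sigma(r)>\sigma(s),\ w_r=w_s\},\qquad \eta(\sigma)=\sum_{r<s,\ \sigma(r)<\sigma(s)}n(w_r,w_s).$$
Therefore
$$(F_w,F_v)=N\,G_{w,v}(q),\qquad\text{where }G_{w,v}(t)=\sum_\sigma t^{\ell(\sigma)+\eta(\sigma)} .$$

Let $\bar v$ be the word $v$ read backwards. The permutations for $\bar v$ are given by $\bar\sigma(r)=m+1-\sigma(r)$. Each pair $r<s$ is inverted by exactly one of $\sigma$ and $\bar\sigma$. Thus
$$\ell(\sigma)+\ell(\bar\sigma)=L:=\sum_i\binom{d_i}2,\qquad \eta(\sigma)+\eta(\bar\sigma)=a(w),$$
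and so
$$(\mu_w,F_{\bar v})=q^{-a(w)}G_{w,\bar v}(q)=q^L\,G_{w,v}(1/q).$$

By hypothesis, the polynomial $\sum_wc_w(t)G_{w,v}(t)$ vanishes at every prime power, so it is zero. Evaluating it at $1/q$ shows that the real-valued function $\sum_wc_w(1/q)\mu_w$ is orthogonal to every $F_{\bar v}$. This function lies in the span of the $F_{\bar v}$, so it vanishes. ∎

### 4.2 Passing to the Limit

If $K$ has characteristic $p>0$, let $q$ tend to infinity through the powers of $p$. If $K$ has characteristic zero, let $q$ tend to infinity through the primes.

**Lemma 4.2.** *For each word $v$ there are subsets $Z_v\subseteq\mathrm{Rep}(d)(\mathbb F_q)$ such that, for every word $w$,*
$$\lim_{q\to\infty}\mu_w(Z_v)=\begin{cases}1&\text{if }\mathcal A_w\subseteq\mathcal A_v,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Take $U$ to be a coordinate flag of type $w$. The action map $\rho_w\colon\mathrm{GL}_d\times V_U\to\mathrm{Rep}(d)$ is then defined over $\mathbb Z$, and its image over $K$ is $\mathcal A_w$. The ideal of the closed set $\mathcal A_v$ is the kernel of $\rho_v^*$, so it has finitely many generators over the prime field. Represent these by integer polynomials $f_j$, and let $Z_v$ be their common zero set over $\mathbb F_q$.

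Multiplying $f_j\circ\rho_w$ by a power of $\prod_i\det g_i$ gives an integer polynomial $\tilde f_j$ in the entries of $(g,x)$. If $\mathcal A_w\subseteq\mathcal A_v$, then all $\tilde f_j$ are zero over $K$, and hence over $\mathbb F_q$. In this case $\mu_w(Z_v)=1$.

Otherwise some $\tilde f_j$ is non-zero over $K$, and hence over $\mathbb F_q$ for large $q$ in our sequence. A non-zero polynomial of degree $D$ vanishes on at most a fraction $D/q$ of the points of an affine space over $\mathbb F_q$ [S]. Applying this to $\tilde f_j$ and to $\prod_i\det g_i$ gives $\mu_w(Z_v)=O(1/q)$. ∎

**Theorem 4.3.** *For every finite quiver, $u_w\mapsto\mathcal A_w$ defines a surjective homomorphism of graded algebras $\Phi\colon\mathcal C_0(Q)\to\mathbb Q\,\mathcal{CM}(Q)$.*

*Proof.* We only have to show that the linear map is well defined. A linear relation between the $u_w$ in $\mathcal C_0(Q)_d$ has the form $\sum c_w(0)u_w=0$, where $\sum c_w(t)u_w=0$ in $\mathcal C_t(Q)$. By lemma 4.1 we have $\sum_wc_w(1/q)\mu_w(Z_v)=0$. In the limit, lemma 4.2 gives
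$$\sum_{w:\ \mathcal A_w\subseteq\mathcal A_v}c_w(0)=0\qquad\text{for every }v .$$
By induction along the finite poset of the $\mathcal A_v$, the same holds with $\subseteq$ replaced by $=$. This says that $\sum c_w(0)\mathcal A_w=0$. ∎

## 5 Geometry of Quiver Flag Varieties

Theorem 3 follows from the usual argument for a homogeneous fibre bundle.

*Proof of theorem 3.* We may work over $K$. By hypothesis $\mathcal O_M$ is open in $\mathcal A_{\mathbf e}$. Thus $Y=\pi^{-1}(\mathcal O_M)$ is a non-empty open subset of $X_{\mathbf e}$, and so it is smooth and irreducible.

The stabiliser scheme $\operatorname{Aut}M$ is open in the vector space $\operatorname{End}M$. Hence the orbit map $\mathrm{GL}_d\to\mathcal O_M$ is smooth and surjective with irreducible fibres. The same is true of its base change $\mathrm{GL}_d\times_{\mathcal O_M}Y\to Y$, whose source is therefore smooth and irreducible. The map $(g,U)\mapsto(g,(gM,gU))$ identifies $\mathrm{GL}_d\times\mathrm{Fl}_{\mathbf e}(M)$ with this source. So $\mathrm{Fl}_{\mathbf e}(M)$ is smooth and irreducible. ∎

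## 6 Reflections on Quiver Flags

Let $a$ be a sink of $Q$. For a representation $M$, put $W=\bigoplus_{i\to a}M_i$ and let $\phi\colon W\to M_a$ be the natural map. The reflection $S_a^+M$ of [BGP] is obtained by reversing the arrows at $a$ and replacing $M_a$ by $\ker\phi$.

The following statement is due to S. Wolf [W1, W3]. We prove it by forgetting the vertex $a$, which avoids his stratifications.

**Lemma 6.1.** *Let $\mathbf e$ be a type with sum $\underline{\dim}\,M$. One of the following holds.*

*(a) $\mathrm{Fl}_{\mathbf e}(M)$ is empty.*

*(b) There is a type $\mathbf e'$ with sum $\underline{\dim}\,S_a^+M$ such that $\mathrm{Fl}_{\mathbf e}(M)$ and $\mathrm{Fl}_{\mathbf e'}(S_a^+M)$ are both empty or both non-empty. Over $\mathbb F_q$ their cardinalities are congruent modulo $q$.*

*The alternative and the type $\mathbf e'$ can be determined from $\mathbf e$ and $\dim\ker\phi$ alone.*

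*Proof.* Let $d^j=\sum_{i>j}e^i$. Fix flags of the prescribed dimensions at all vertices other than $a$. They give subspaces $W=W^0\supseteq\dots\supseteq W^m=0$, whose dimensions are determined by $\mathbf e$. Put
$$c^0=\dim\ker\phi,\qquad c^j=\max_{j\le i\le m}\,(\dim W^i-d_a^i)\quad\text{for }1\le j\le m .$$

A completion to a flag in $M$ is a chain of subspaces $U^j_a\supseteq\phi(W^j)$ of dimensions $d^j_a$. Choose them from the largest to the smallest. Each choice is a point of a Grassmannian, which is non-empty exactly when $\dim\phi(W^j)\le d^j_a$. Since the spaces $W^j\cap\ker\phi$ decrease, a completion exists if and only if
$$\dim(W^j\cap\ker\phi)\ge c^j\qquad\text{for }1\le j\le m. \tag{6}$$
If $c^1>c^0$, then (6) always fails, and (a) holds.

Otherwise, replacing each $d^j_a$ by $c^j$ defines a type $\mathbf e'$. A completion to a flag of this type in $S_a^+M$ is a chain of subspaces of the $W^j\cap\ker\phi$ of dimensions $c^j$. Choose them from the smallest to the largest. Again each choice is a point of a Grassmannian, and a completion exists if and only if (6) holds.

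A non-empty Grassmannian over $\mathbb F_q$ has $1$ point modulo $q$. So both numbers of completions are $1$ modulo $q$ if (6) holds, and both are zero otherwise. Summing over the flags at the other vertices gives (b). ∎

**Theorem 6.2.** *For a Dynkin quiver we have $\mathcal M(Q)=\mathcal{CM}(Q)$, and $\Psi$ is an isomorphism of graded algebras.*

*Proof.* Every $M$ is annihilated by a sequence of reflections at sinks, and the dimension vectors met on the way depend only on the isomorphism type of $M$ [BGP]. The zero representation has exactly one flag of any type with sum zero. By lemma 6.1, the emptiness of $\mathrm{Fl}_w(M)$ is therefore independent of the field, and a non-empty $\mathrm{Fl}_w(M)$ has $1$ point modulo $q$. This means that $\Psi(\mathcal A_w)=u_w$.

As in theorem 3.3, it remains to write each $\overline{\mathcal O_N}$ as some $\mathcal A_w$. This is known from [Re1], and we recall the reason. Order the indecomposable summands $N_1,\dots,N_m$ of $N$ so that $\mathrm{Ext}^1(N_i,N_j)=0$ for $i\le j$, and put $\mathbf e=(\underline{\dim}\,N_j)_j$. Among the representations preserving a fixed flag of type $\mathbf e$, those with subquotients isomorphic to $N_1,\dots,N_m$ form a dense open set. They are all isomorphic to $N$, because the extensions split. Hence $\overline{\mathcal O_N}=\mathcal A_{\mathbf e}$, and (3) applies. ∎

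## 7 Extended Dynkin Case

Let $Q$ be connected, acyclic and extended Dynkin. We keep the notation of section 2.3.

### 7.1 Basic Results

Let $\mathcal B$ be the set of quadruples $\beta=(P,R,\lambda,I)$, where

- $P=\bigoplus P_j^{a_j}$ is a preprojective and $I=\bigoplus I_j^{b_j}$ a preinjective isomorphism type;
- $R=R_1\oplus\dots\oplus R_y$, with $R_i$ a separated isomorphism type in $\mathcal T_i$;
- $\lambda=(\lambda_1\ge\dots\ge\lambda_l)$ is a partition, possibly empty, with $l=l(\lambda)$ parts.

We attach to $\beta$ the type
$$\mathbf e(\beta)=\big(a_1\underline{\dim}P_1,\ a_2\underline{\dim}P_2,\ \dots;\ \ \mathbf e(R_1),\dots,\mathbf e(R_y);\ \ \lambda_1\delta,\dots,\lambda_l\delta;\ \ \dots,\ b_2\underline{\dim}I_2,\ b_1\underline{\dim}I_1\big).$$
Here $\mathbf e(R_i)$ is the type from lemma 3.1, with each $\epsilon_j$ replaced by the dimension vector of the corresponding simple object of $\mathcal T_i$. We write $u_\beta=u_{\mathbf e(\beta)}$ and $\mathcal A_\beta=\mathcal A_{\mathbf e(\beta)}$. Let $\mathcal B_d$ be the set of $\beta$ for which $\mathbf e(\beta)$ has sum $d$.

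A **test representation** for $\beta$ is a direct sum
$$M_\beta=P\oplus R\oplus H_1\oplus\dots\oplus H_l\oplus I,$$
where the $H_j$ are pairwise non-isomorphic homogeneous regular simples with $\underline{\dim}\,H_j=\lambda_j\delta$. Test representations exist over all large finite fields, and they lie in one class $\alpha(\beta)$ in the sense of section 2.4. They exist over $K$ when all parts of $\lambda$ equal $1$.

Finally, let $\rho(R)$ be the sum of all the ranks $r_{j,s}(R_i)$, computed in the tubes, and put
$$\kappa(\beta)=\big(a_1,a_2,\dots;\ b_1,b_2,\dots;\ -|\lambda|;\ -\rho(R);\ l(\lambda)\big).$$
We compare these sequences lexicographically.

**Proposition 7.1.** *Let $\beta,\beta'\in\mathcal B_d$, and consider test representations over any field.*

*(a) If $M_{\beta'}$ has a flag of type $\mathbf e(\beta)$, then $\beta'=\beta$ or $\kappa(\beta')>\kappa(\beta)$.*

*(b) $M_\beta$ has exactly $\prod_sm_s!$ flags of type $\mathbf e(\beta)$, where $m_s$ is the number of parts of $\lambda$ equal to $s$.*

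*Proof.* We mark the data of $\beta'$ with primes. Let $U$ be a flag of type $\mathbf e(\beta)$ in $M_{\beta'}$, and assume that $\kappa(\beta')\le\kappa(\beta)$. We go through the entries of $\kappa$ in order and show that each is at least as large for $\beta'$ as for $\beta$. The assumption then forces equality at every stage, and we determine $U$ along the way.

*Step 1: preprojective and preinjective parts.* Suppose that $a_i'=a_i$ for $i<j$, and that $U^{j-1}$ is the sum of the summands of $M_{\beta'}$ other than the copies of $P_1,\dots,P_{j-1}$. Then $U^{j-1}=P_j^{a'_j}\oplus N$ with $[N,P_j]=0$. Hence
$$a_j=\langle U^{j-1}/U^j,P_j\rangle\le[U^{j-1}/U^j,P_j]\le[U^{j-1},P_j]=a'_j .$$
So equality holds throughout, and every map $U^{j-1}\to P_j$ vanishes on $U^j$. This gives $U^j\subseteq N$, and $U^j=N$ by dimension.

By induction $P'=P$, and the top part of the flag is uniquely determined. The dual argument, starting from the bottom and using $[I_j,-]$, shows that $I'=I$ and that the bottom part is uniquely determined. What remains is a flag of type
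$$(\mathbf e(R_1),\dots,\mathbf e(R_y),\lambda_1\delta,\dots,\lambda_l\delta)$$
in the regular representation $R'\oplus H'$, where $H'=\bigoplus_jH'_j$.

*Step 2: separating the tubes.* The terms of this flag have defect zero and no preinjective summand, so they are regular. Hence the subquotients are regular, and the flag is the direct sum of its components in the various tubes.

Let $E$ be a simple object of an inhomogeneous tube, and let $Y$ be regular of dimension vector $a\,\underline{\dim}E$. Then $[E,Y]\ge\langle E,Y\rangle=a$. As $E$ is regular simple and its endomorphisms are scalars, $E^a$ embeds in $Y$. Thus $Y\cong E^a$.

Consequently the subquotients belonging to $\mathbf e(R_i)$ are the prescribed semisimple objects of $\mathcal T_i$. All regular composition factors of $H'$ must then occur in the last $l$ subquotients. This gives $|\lambda'|\le|\lambda|$, so equality holds and these $l$ subquotients are homogeneous. The flag therefore amounts to a flag of type $\mathbf e(R_i)$ in $R_i'$, inside $\mathcal T_i$, for each $i$, together with a flag of regular subrepresentations of type $(\lambda_1\delta,\dots,\lambda_l\delta)$ in $H'$.

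*Step 3: inside the tubes.* By lemma 3.1(a), each rank of $R'_i$ is at most the corresponding rank of $R_i$. So $\rho(R')\le\rho(R)$, and equality holds. All the ranks therefore agree, and $R'=R$ by (2). By lemma 3.1(b), the flags in the $R_i$ are unique.

The regular subrepresentations of $H'$ are the partial sums of the $H'_j$. So the flag in $H'$ is a distribution of the parts of $\lambda'$ into $l$ numbered groups with sums $\lambda_1,\dots,\lambda_l$. This gives $l(\lambda')\ge l$, and equality holds. Every group thus consists of one part, and $\lambda'=\lambda$. This proves (a).

For $\beta'=\beta$ there are $\prod_sm_s!$ such distributions. Each of them, together with the uniquely determined pieces above, gives a flag of type $\mathbf e(\beta)$. This proves (b). ∎

**Lemma 7.2.** *We have $\#\mathcal B_d=\dim U(\mathfrak n^+)_d$.*

*Proof.* Outside the homogeneous tubes there is one indecomposable for each positive real root, and there are $\sum h_i$ for each $s\delta$. So if $R$ is not required to be separated, the triples $(P,R,I)$ have the generating function (5), with $\sum h_i$ in place of $n-1$.

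Every object of $\mathcal T_i$ is uniquely the direct sum of a separated object and copies of the objects $\bigoplus_jS_j[s]$, $s\ge1$. The latter have dimension vector $s\delta$. Hence requiring $R_i$ to be separated lowers the number $\sum h_i$ by one for each $i$. Including $\lambda$ raises it by one. The result is $\sum(h_i-1)+1=n-1$. ∎

### 7.2 Basis of PBW-Type

**Theorem 7.3.** *The elements $u_\beta$, $\beta\in\mathcal B$, form a basis of $\mathcal C_0(Q)$, and $\mathcal C_0(Q)\to\mathcal H_0(Q)$ is injective.*

*Proof.* For $\beta,\beta'\in\mathcal B_d$, consider the coefficient of $u_{\alpha(\beta')}$ in the image of $u_\beta$ in $\mathcal H_0(Q)$. Apply proposition 7.1 over large finite fields, together with (3). The coefficient is zero unless $\beta'=\beta$ or $\kappa(\beta')>\kappa(\beta)$, and it is $\prod_sm_s!\neq0$ for $\beta'=\beta$. So the matrix of these coefficients is triangular and invertible, and the images of the $u_\beta$ are linearly independent. Both claims now follow from lemma 7.2 and (4). ∎

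**Theorem 7.4.** *The kernel of $\Phi$ is the ideal $J$ generated by the elements $u_\delta^r-u_{r\delta}$, and $J\ne0$.*

*Proof.* By (3) we have $\Phi(u_{\mathbf e})=\mathcal A_{\mathbf e}$ for every type $\mathbf e$. Take $\mathbf e=(\delta,\dots,\delta)$ with $r$ entries. As $\langle\delta,\delta\rangle=0$, formula (1) shows that the irreducible variety $X_{\mathbf e}$ has the same dimension as $\mathrm{Rep}(r\delta)$. By proposition 7.1(b), some fibre of $\pi$ consists of $r!$ points. The closed image of $\pi$ therefore has full dimension, so
$$\Phi(u_\delta^r)=\mathcal A_{\mathbf e}=\mathrm{Rep}(r\delta)=\Phi(u_{r\delta}).$$
Thus $J\subseteq\ker\Phi$.

Let $\mathcal B^1$ be the set of $\beta$ for which all parts of $\lambda$ equal $1$. By theorem 7.3, the $u_\beta$ with $\beta\in\mathcal B^1$ span $\mathcal C_0(Q)/J$. For these $\beta$, a test representation $M_\beta$ exists over $K$, and it lies in $\mathcal A_\beta$ by proposition 7.1(b).

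Suppose that $\mathcal A_\beta=\mathcal A_{\beta'}$ for distinct $\beta,\beta'\in\mathcal B^1$. Then proposition 7.1(a) gives both $\kappa(\beta')>\kappa(\beta)$ and $\kappa(\beta)>\kappa(\beta')$, which is absurd. So $\Phi$ sends our spanning set to distinct elements of the monoid, and these are linearly independent. Hence $\ker\Phi=J$.

Finally, $u_\delta^2$ and $u_{2\delta}$ are different basis elements, so $J\neq0$. ∎

*Remark.* The proof shows that every element of $\mathcal{CM}(Q)$ equals $\mathcal A_\beta$ for exactly one $\beta\in\mathcal B^1$. Since $J$ does not involve $K$, the monoid is independent of $K$. This recovers two further results of [W1].

The same dimension count completes theorem 1.

**Corollary 7.5.** *If $Q$ is a Dynkin quiver or an oriented cycle, then $\Phi$ is an isomorphism. In particular, the natural map $\Psi\circ\Phi\colon\mathcal C_0(Q)\to\mathcal H_0(Q)$ is injective.*

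*Proof.* For the cycle with one vertex, both algebras are $\mathbb Q$. In the other cases, by (4) and the surjectivity of $\Phi$, it suffices to find $\dim U(\mathfrak n^+)_d$ distinct elements of degree $d$ in $\mathcal{CM}(Q)$.

For a Dynkin quiver, take the orbit closures and use theorem 6.2 and Gabriel's theorem. For a cycle, take the $\mathcal A_{\mathbf e(R)}$ with $R$ separated. They are distinct by lemma 3.1 and (2). The count in lemma 7.2, applied to a single tube of rank $n$ and without $\lambda$, shows that their generating function is (5). ∎

### 7.3 Example

For the Kronecker quiver, compare $u_\delta^2$ and $u_{2\delta}$ in $\mathcal H_0(Q)$. On a sum of two non-isomorphic regular simples of dimension vector $\delta$, their coefficients are $2$ and $1$. On a regular simple of dimension vector $2\delta$, their coefficients are $0$ and $1$. So the two elements are independent. Over $K$ the second test representation does not exist, and both elements are mapped to $\mathrm{Rep}(2\delta)$.
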